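\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\numberwithin{equation}{subsection}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\SA}{\mathscr{A}}
\newcommand{\SAA}{\SA_{\mathbb{A}}}
\newcommand{\SC}{\mathscr{C}}
\newcommand{\SG}{\mathscr{G}}
\newcommand{\SN}{\mathscr{N}}
\newcommand{\Xs}{X^{\sharp}}
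\newcommand{\Bs}{B^{\sharp}}
\newcommand{\St}{\widetilde{\Sigma}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\sym}[1]{\langle #1\rangle}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title{Varieties Determined by Their Amoebas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{amoeba, tropical variety, Bieri-Groves set, Torelli theorem,
Belyi theorem, nonexpansive set}

\begin{abstract}
We prove that a subvariety of dimension $r\ge2$ in a torus can be
recovered from a single amoeba, once finitely many hypersurfaces are
removed and their equations are added as coordinates. The amoeba is used
only as a set, and the characteristic is arbitrary. The variety is
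recovered up to translation, isogeny, and specialization of its
coefficients. If multiplicities are recorded, then codimension two is
enough: every such variety over $\Qbar$ is birational to a subvariety of
$\Gm^{r+2}$ which, up to translation and Galois conjugation, is the only
realization of its tropical variety in characteristic zero. This
codimension is optimal, and the result gives a tropical characterization
of the varieties that come from number fields. There are consequences for
adelic amoebas and for nonexpansive sets of algebraic actions.
\end{abstract}

\maketitle

\section{Amoebas and fans}\label{sec:amoebas}

\subsection{Generalities}

Throughout, $\kk$ and $\KK$ are algebraically closed fields, and varieties
are reduced and irreducible. Subvarieties of the torus $\Gm^d$ are closed.
We call $\kk$ \textit{normed} if it carries a nontrivial non-archimedean
norm, or if it is $\CC$ with the usual absolute value. In that case we put
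$\Log(a_1,\dots,a_d)=(\log|a_1|,\dots,\log|a_d|)$.

\begin{definition}
Let $X\subset\Gm^d$ be a variety over $\kk$, with coordinate functions
$x_1,\dots,x_d$. The \textit{fan} of $X$ is the set
\begin{displaymath}
 \Sigma(X)=\bigl\{\bigl(w(x_1),\dots,w(x_d)\bigr)\bigr\}\subset\RR^d,
\end{displaymath}
where $w$ runs over the real valuations of $\kk(X)$ that are trivial on
$\kk$. If $\kk$ is normed, the \textit{amoeba} $\SA(X)$ is the closure of
$\Log(X(\kk))$.
\end{definition}

Thus $\Sigma(X)$ is the Bieri-Groves set, or tropical variety, for the
trivial valuation on $\kk$. The following facts go back to Bergman
\cite{Ber}, Bieri and Groves \cite{BG}, and Einsiedler, Kapranov, and Lind
\cite{EKL}; see also \cite[Chaps.\ 1 and 3]{MS}.

\begin{proposition}\label{prop:fan}
\textnormal{(a)} $\Sigma(X)$ is a finite union of rational polyhedral cones
of dimension $\dim X$. It does not change under translation of $X$, or
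under base change along an embedding $\kk\to\KK$.

\textnormal{(b)} If $\pi$ is a monomial map of tori, and the same letter
denotes its linear map, then
$\Sigma\bigl(\overline{\pi(X)}\bigr)=\pi\bigl(\Sigma(X)\bigr)$.

\textnormal{(c)} If $\kk$ is normed, then $t\SA(X)$ converges to
$-\Sigma(X)$ as $t\to0^+$.
\end{proposition}

By (c), the amoeba determines the fan. By (a) and (b), the fan determines
the transcendence degree of every set of monomials on $X$ (compare
\cite{Yu}).

\subsection{Multiplicities}

Let $r=\dim X$, and let $\Phi$ be the fan of a smooth projective toric
variety such that $\Sigma(X)$ is a union of cones of $\Phi$. Write $O_\tau$
for the orbit of $\tau\in\Phi$. The closure $\overline X$ meets $O_\tau$
exactly when $\tau\subset\Sigma(X)$, and the intersection then has pure
dimension $r-\dim\tau$; see \cite{Te} and \cite[Sec.\ 14]{Gu}. The
\textit{multiplicity} of an $r$-dimensional cone $\tau$ is the intersection
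number $\overline X\cdot\overline O_\tau$. It is unchanged by refinement of
$\Phi$ \cite[Sec.\ 2]{KP}. The set $\Sigma(X)$ together with these numbers
is the \textit{weighted fan} of $X$, and we call $X$ a \textit{realization}
of it.

Multiplicities extend additively to $r$-dimensional cycles. By the
projection formula, pushing a cycle forward along the $m$th power map of the
torus multiplies them by $m^r$.

\subsection{Conventions}

Let $X^{[m]}$ be the image of $X$ under the $m$th power map. Two varieties
$Y,X\subset\Gm^d$ over $\KK$ are \textit{isogenous} if
\begin{equation}\label{eqn:isogeny}
 Y^{[m]}=\bc\cdot X^{[l]}
\end{equation}
for some positive integers $l,m$ and some $\bc\in(\KK^\times)^d$. We call
$q=l/m$ the \textit{ratio}. Isogeny is an equivalence relation, and
isogenous varieties have the same fan. If $\KK$ is normed, then
\begin{equation}\label{eqn:isogeny-amoeba}
 \SA(Y)=m^{-1}\Log(\bc)+q\,\SA(X).
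\end{equation}
If $q=1$, then $Y$ is the translate of $X$ by an $m$th root of $\bc$.

A \textit{model} of $X$ over a subring $R\subset\kk$ is a closed subscheme
of the torus over $R$ whose base change to $\kk$ is $X$. Its base change
along a ring homomorphism $\sigma\colon R\to\KK$ is denoted by $X_\sigma$.
When $\sigma$ is injective we call $X_\sigma$ a \textit{conjugate} of $X$.
Conjugates have the same weighted fan.

\section{Main results and examples}\label{sec:results}

\subsection{Recovering a variety from a set}

Isogeny and conjugation cannot be detected by a fan. Our first result says
that, in suitable coordinates, little else is lost.

\begin{theorem}\label{thm:torelli}
Let $X\subset\Gm^d$ be a variety of dimension $r\ge2$ over $\kk$. Let
$\kk_0\subset\kk$ be a finitely generated field over which $X$ is defined,
and let $E\subset\kk_0^\times$ be finite. There exist a variety
$\Xs\subset\Gm^n$, a monomial map that restricts to an open immersion
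$\Xs\to X$, and a model of $\Xs$ over a finitely generated ring $R\supset E$
with fraction field $\kk_0$, such that the following holds for every variety
$Y\subset\Gm^n$ over every $\KK$.

\textnormal{(a)} If $\Sigma(Y)=\Sigma(\Xs)$, then there is a homomorphism
$\sigma\colon R\to\KK$ such that $\Xs_\sigma$ is a variety isogenous to $Y$.
Moreover, $\KK(\Xs_\sigma)$ embeds over $\KK$ in the perfect closure of
$\KK(Y)$.

\textnormal{(b)} If $\kk$ and $\KK$ are normed and $\SA(Y)=\SA(\Xs)$, then
in addition $Y^{[m]}=\bc\cdot(\Xs_\sigma)^{[l]}$ with
\begin{displaymath}
 \Log(\bc)=\mathbf 0\qquad\text{and}\qquad
 |\sigma(a)|^{l/m}=|a|\quad\text{for all $a\in E$}.
\end{displaymath}
\end{theorem}

No multiplicities are given here, and the degree of $Y$ is not bounded in
advance. The proof is in Section \ref{sec:torelli}.

\begin{corollary}\label{cor:torelli}
\textnormal{(a)} Let $\kk=\Qbar$ and let $\KK$ have characteristic zero.
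Then $\Sigma(Y)=\Sigma(\Xs)$ if and only if $Y$ is isogenous to a conjugate
of $\Xs$.

\textnormal{(b)} Let $\kk=\overline{\FF}_p$. Then $\Sigma(Y)=\Sigma(\Xs)$ if
and only if $\KK$ has characteristic $p$ and $Y$ is isogenous to $\Xs$.

\textnormal{(c)} Let $\kk=\KK=\CC$. One can choose $\Xs$ so that
$\SA(Y)=\SA(\Xs)$ if and only if $Y$ is a translate of $\Xs$, or of its
complex conjugate, by a point of the compact torus.
\end{corollary}

\begin{proof}
Sufficiency is clear in each case. In (a) and (b) every $\sigma$ is
injective. In (b) the conjugates of $\Xs$ are the varieties
$(\Xs)^{[p^j]}$, which are all isogenous. For (c), write
$\kk_0=\QQ(a_1,\dots,a_j)$ and let $E$ consist of the nonzero differences of
the numbers $0,1,2,a_1,\dots,a_j$. Taking $a=2$ in Theorem
\ref{thm:torelli}(b) gives $l=m$. Then $\sigma$ preserves the distances
between these numbers and fixes $0$ and $1$. So it is the identity or
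complex conjugation on them, and hence on $R$.
\end{proof}

\begin{examples}\label{exam:basic}
(a) New coordinates are needed in general. By \cite[Thm.\ 2.1.1]{EKL}, the
non-archimedean amoeba of a hypersurface depends only on the norms of the
coefficients of its equation.

(b) For $X=\Gm^2$ over the prime field, the five coordinates
\begin{displaymath}
 x,\quad 1-x,\quad y,\quad 1-y,\quad x-y
\end{displaymath}
suffice for Theorem \ref{thm:torelli}(a). They embed the moduli space
$M_{0,5}$, whose fan is the cone over the Petersen graph. This case is
Proposition \ref{prop:five}, and the general case is assembled from copies
of it.

(c) The hypothesis $r\ge2$ is necessary. Suppose the fan of a curve has
primitive ray generators $\mathbf e_j$ with multiplicities $m_j$. Then
$\sum m_j\mathbf e_j=\mathbf0$, so for distinct $a_j$ the rational curve
$t\mapsto\prod_j(t-a_j)^{m_j\mathbf e_j}$ has the same fan. Hence Theorem
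\ref{thm:torelli}(a) fails for every curve of positive genus over $\Qbar$.
\end{examples}

\begin{remark}\label{rem:earlier}
Payne \cite{Pay} showed that the inverse limit of all tropicalizations of an
affine variety is its Berkovich space. For a single tropicalization, the
closest result is that of Katz and Payne \cite{KP}: every realization of a
matroid fan with all multiplicities equal to one is a linear space. That
argument depends on the multiplicities, which force the degree to be one.
Fans without multiplicities were studied by Yu \cite{Yu}, who used algebraic
independence to obstruct their realization.
\end{remark}

\begin{remark}\label{rem:anabelian}
Theorem \ref{thm:torelli} is also related to the reconstruction of function
fields. Bogomolov and Tschinkel \cite{BT} in characteristic zero, and
Cadoret and Pirutka \cite{CP} in general, recover $\kk(X)$ from the whole
group $\kk(X)^\times/\kk^\times$ with its relation of algebraic dependence.
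See \cite{BRT} for homomorphisms and \cite{OAI} for the Galois-theoretic
version. A fan gives access only to a subgroup of finite rank, and only up
to commensurability. The configuration in Proposition \ref{prop:five} comes
from \cite{BT}, where it is solved in characteristic zero. In characteristic
$p$ it is treated in \cite{CP} up to $p$th powers, by means of
differentials. We need the exact solution, and obtain it from divisors.
\end{remark}

\subsection{Codimension two}

The number $n$ in Theorem \ref{thm:torelli} may be very large. With
multiplicities it can be reduced to $r+2$.

\begin{theorem}\label{thm:codim}
Every variety of dimension $r\ge2$ over $\Qbar$ is birational to a variety
$V\subset\Gm^{r+2}$ with the following property. Over any $\KK$ of
characteristic zero, the realizations of the weighted fan of $V$ are exactly
the translates of the conjugates of $V$.
\end{theorem}

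So one weighted fan in $\RR^{r+2}$ specifies the birational class up to
Galois conjugation. The proof is in Section \ref{sec:codim}.

\begin{corollary}\label{cor:belyi}
A complex variety of dimension $r\ge2$ is birational to a variety defined
over a number field if and only if it is birational to a subvariety of
$\Gm^{r+2}$ whose weighted fan has finitely many complex realizations up to
translation.
\end{corollary}

\begin{proof}
One direction is Theorem \ref{thm:codim}. For the other, let
$V\subset\Gm^{r+2}$ have the finiteness property. Let $O$ be the torus orbit
of $\overline V$ in the Hilbert scheme of $\PP^{r+2}$. It is a locally
closed subvariety, defined over some algebraically closed subfield
$\kk\subset\CC$ of finite transcendence degree. Choose automorphisms
$\tau_1,\tau_2,\dots$ of $\CC$ with $\tau_i(\kk)\cap\tau_j(\kk)=\Qbar$ for
$i\ne j$. By finiteness, $\tau_iO=\tau_jO$ for some $i\ne j$. The smallest
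field of definition of this orbit lies in $\Qbar$. Hence $O$ is defined over
$\Qbar$ and has a $\Qbar$-point.
\end{proof}

\begin{remark}
Corollary \ref{cor:belyi} is an analogue of Belyi's theorem \cite{Bel}, with
a fan in place of a dessin. Paranjape \cite{Par} gave a different analogue
using coverings branched along rigid configurations.
\end{remark}

\begin{remark}\label{rem:optimal}
Codimension one is not enough. The weighted fan of a hypersurface depends
only on the Newton polytope, and irreducibility is an open condition on
polynomials with that polytope. If there are finitely many realizations up
to translation, then the torus has a dense orbit in the projective space of
coefficients. The lattice points of the polytope are then affinely
independent, so after translation all coefficients are $1$ and the
hypersurface is defined over $\QQ$. This excludes, for instance, the product
of $\PP^{r-1}$ with an elliptic curve whose $j$-invariant is irrational.

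We do not know whether a version of Theorem \ref{thm:codim} holds without
multiplicities.
\end{remark}

\section{Five-term configurations and the proof of Theorem
\ref{thm:torelli}}\label{sec:torelli}

\subsection{The five-term configuration}

Let $\Omega\supset\KK$ be algebraically closed. Let $p$ be the
characteristic, or $1$ in characteristic zero. The group
$M=\Omega^\times/\KK^\times$ is a $\QQ$-vector space, which we write
additively, with $[u]$ the class of $u$. Two nonzero classes are
\textit{dependent} if their representatives are algebraically dependent over
$\KK$, and \textit{independent} otherwise.

\begin{lemma}\label{lem:unique}
Let $\xi,\eta\in\Omega\smallsetminus\KK$ satisfy $[\eta]=s[\xi]$ and
$[1-\eta]=s[1-\xi]$ with $s\in\QQ$. Then $s=p^j$ for some $j\in\ZZ$, and
$\eta=\xi^{s}$.
\end{lemma}

\begin{proof}
After replacing $\eta$ by some $\eta^{p^{-j}}$, the numerator and
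denominator of $s$ are prime to $p$. Then $\eta$ is separable over
$\KK(\xi)$, and
\begin{displaymath}
 \frac{d\eta}{\eta}=s\frac{d\xi}{\xi}\ne0,\qquad
 \frac{d\eta}{1-\eta}=s\frac{d\xi}{1-\xi}.
\end{displaymath}
Dividing one equation by the other gives $\eta=\xi$, and so $s=1$.
\end{proof}

\begin{proposition}\label{prop:five}
Let $\alpha,\alpha',\beta,\beta',\gamma\in M$ span a space of dimension
five. Suppose that $\alpha$ and $\beta$ are independent, and that each of
the pairs
\begin{displaymath}
 (\alpha,\alpha'),\quad(\beta,\beta'),\quad
 (\alpha-\beta,\gamma-\beta),\quad(\alpha'-\beta',\gamma-\beta')
\end{displaymath}
is dependent. Then there are $\xi,\eta\in\Omega$ and $q\in\QQ^\times$ with
\begin{displaymath}
 (\alpha,\alpha',\beta,\beta',\gamma)
 =q\,\bigl([\xi],[1-\xi],[\eta],[1-\eta],[\xi-\eta]\bigr).
\end{displaymath}
\end{proposition}

\begin{proof}
Choose representatives $a,a',b,b',c$. Let $C$ and $D$ be any smooth
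projective curves with $a,a'\in\KK(C)\subset\Omega$ and
$b,b'\in\KK(D)\subset\Omega$. These fields generate $L=\KK(C\times D)$. Call
an irreducible curve in $C\times D$ \textit{slanted} if it dominates both
factors.

\begin{lemma}\label{lem:primitive}
There are $a_1\in\KK(C)$, $b_1\in\KK(D)$, and $N\ge1$ such that
$\alpha=N[a_1]$, $\beta=N[b_1]$, and $h=a_1/b_1$ generates the algebraic
closure of $\KK(a/b)$ in $L$.
\end{lemma}

\begin{proof}
This algebraic closure is the function field of a smooth projective curve
$T$. Factor $a/b$ as $h\colon C\times D\dashrightarrow T$ followed by a
finite map $f\colon T\to\PP^1$. The maps $h$ and $a/b$ have the same domain
of definition $U$, which omits the points where $a=b=0$. A rational map from
a smooth surface to a curve of positive genus is a morphism, so $T=\PP^1$.

The zero set of $a/b$ in $U$ consists of vertical curves $a=0$ and
horizontal curves $b=\infty$. It is connected, so $h$ maps it to one point.
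Also $h(U)=T$, as one sees on a general horizontal curve. Hence $f^{-1}(0)$
is one point, and likewise $f^{-1}(\infty)$. In a suitable coordinate on $T$
we get $a/b=h^N$. Restricting to a general horizontal and a general vertical
curve produces $a_1$ and $b_1$.
\end{proof}

Define $h'=a_1'/b_1'$ in the same way. Exactly two fibers of $h$ have
components that are not slanted, those over $0$ and $\infty$. The same holds
for $h'$. If $\KK(h)=\KK(h')$, we would get $[h']=\pm[h]$, a linear relation
among the five classes. So $h$ and $h'$ are independent.

Let $c_1\in L$ be the norm of $c$, and let $e=[L(c):L]$. Then $c_1/b^e$ is
the norm of $c/b$, so it is algebraic over $\KK(h)$. Similarly $c_1/b'^e$ is
algebraic over $\KK(h')$. Thus
\begin{equation}\label{eqn:two-ways}
 c_1=b^e f(h)=b'^e f'(h')
\end{equation}
for rational functions $f,f'$. The element $c^e/c_1$ is algebraic over both
$\KK(h)$ and $\KK(h')$, so $[c_1]=e\gamma$.

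Let $S$ and $S'$ be the sets of zeros and poles in $\KK^\times$ of $f$ and
$f'$. They are nonempty, again because the five classes satisfy no linear
relation. By \eqref{eqn:two-ways}, the union $\Gamma$ of the slanted
components of $\Div(c_1)$ is the closure of $h^{-1}(S)$, and also the
closure of $h'^{-1}(S')$.

The fiber of $\Gamma$ over a general point $P\in C$ is
$b_1^{-1}\bigl(a_1(P)S^{-1}\bigr)$. Let $k$ be the order of the stabilizer
of $S$ in $\KK^\times$, and put $u=a_1^k$, $v=b_1^k$. Two general points of
$C$ have the same fiber in $\Gamma$ if and only if they have the same value
of $u$. Define $u',v'$ from $S'$ in the same way. Then $u$ and $u'$ have the
same fibers on a dense open subset of $C$, so $\KK(u,u')$ is purely
inseparable over both $\KK(u)$ and $\KK(u')$. The same reasoning applies on
$D$. Therefore
\begin{displaymath}
 u'^{\,p^i}=\mu(u),\qquad v'^{\,p^j}=\nu(v)
\end{displaymath}
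for some $i,j\in\ZZ$ and M\"obius transformations $\mu,\nu$. On a component
of $\Gamma$ both $u/v$ and $u'/v'$ are constant, and we scale $v$ so that
$u=v$ there. Comparing divisors shows that $p^i=p^j$ and that $\mu/\nu$ is
constant. We have proved that
\begin{displaymath}
 \alpha=q[u],\quad\beta=q[v],\quad
 \alpha'=q'[\mu(u)],\quad\beta'=q'[\mu(v)]
\end{displaymath}
for some $q,q'\in\QQ^\times$.

Multiply the five classes by a common denominator of $q$ and $q'$. Now use
\eqref{eqn:two-ways} again, with $C$ and $D$ the projective lines having
coordinates $u$ and $v$. Let $\Delta$ consist of the zero and the pole of
$\mu$. Since $\alpha'$ is not proportional to $\alpha$, we have
$\Delta\ne\{0,\infty\}$. A slanted component of $\Div(c_1)$ is a fiber of
both $u/v$ and $\mu(u)/\mu(v)$. It is thus the graph of a M\"obius
transformation fixing each point of $\{0,\infty\}\cup\Delta$, and so it is
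the diagonal.

The remaining components lie over $\{0,\infty\}\cap\Delta$. Some must occur,
because the divisor is principal. Hence this intersection is a single point.
Inverting $u,v$ or $\mu$ if necessary, we make it $\infty$ and the pole of
$\mu$. Scaling $u$ and $v$ by a common factor, we make the zero of $\mu$
equal to $1$. Then $[\mu(u)]=[1-u]$, $[\mu(v)]=[1-v]$, and $\gamma=t[u-v]$
for some $t\in\QQ$. Finally,
\begin{displaymath}
 \gamma-\beta=t[u/v-1]+(t-q)[v]
\end{displaymath}
is dependent on $[u/v]$, so $t=q$. In the same way $t=q'$.
\end{proof}

\subsection{Rings presented by two kinds of relations}
\label{subsec:presentation}

Proposition \ref{prop:five} will let us transport the operation
$x\mapsto1-x$, and the division of independent functions, from $\Xs$ to $Y$.
We now show that finitely many such operations encode a variety. Encoding
equations by elementary operations is an idea of von Staudt, also behind the
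universality theorem used in \cite{KP}. The difficulty here is that we may
divide only independent elements.

Let $F_0$ be a finitely generated field, and let $\kk_0$ be a subfield that
is algebraically closed in $F_0$. Constants and independence refer to
$\kk_0$. Suppose that $F_0$ contains independent elements $s,t$, and put
$\SN=F_0\smallsetminus\kk_0$. For $A\subset\SN$ let $U_A$ be the commutative
ring generated by symbols $\sym x$, $x\in A$, and their inverses, subject to
\begin{align}
 \sym x+\sym{1-x}&=1 &&\text{if $x,1-x\in A$},\label{eqn:rel-1}\\
 \sym y\sym{x/y}&=\sym x
   &&\text{if $x,y,x/y\in A$ and $x,y$ are independent}.\label{eqn:rel-2}
\end{align}
It maps onto the subring $\ZZ[A^{\pm1}]$ of $F_0$.

\begin{proposition}\label{prop:presentation}
Let $A_0\subset\SN$ be a finite set that contains $s,t$ and generates the
field $F_0$. There is a finite set $A$ with $A_0\subset A\subset\SN$ such
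that $U_A\to\ZZ[A^{\pm1}]$ is an isomorphism, and $\ZZ[A^{\pm1}]$ is
obtained from $\ZZ[A_0^{\pm1}]$ by inverting one element.
\end{proposition}

\begin{proof}
We begin with two statements about the whole field.

\begin{lemma}\label{lem:section}
There is a ring homomorphism $\iota\colon F_0\to U_\SN$ with
$\iota(x)=\sym x$ for all $x\in\SN$.
\end{lemma}

\begin{proof}
Put $\iota(0)=0$. For $x\ne0$ put $\iota(x)=\sym{xz}/\sym z$, where
$z,xz\in\SN$. To compare two choices $z,z'$, take $u$ such that $u/z$ is
independent of each of $z$ and $xz$, and $u/z'$ is independent of each of
$z'$ and $xz'$. Some $u=s^it^j$ will do, since each of the four conditions
excludes only a collinear set of pairs $(i,j)$. By \eqref{eqn:rel-2}, both
choices give $\sym{xu}/\sym u$. So $\iota$ is well defined. It is clearly
multiplicative, and $\iota(x)=\sym x$ on $\SN$ by \eqref{eqn:rel-2}.

Let $u,v\ne0$. If $u/v$ is nonconstant, then \eqref{eqn:rel-1} for
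$x=u/(u+v)$ gives $\iota(u+v)=\iota(u)+\iota(v)$. If $u/v$ is constant, take
$z$ with $z/u$ nonconstant. By the case just treated,
\begin{displaymath}
 \iota(u+v)+\iota(z)=\iota(u+v+z)=\iota(u)+\iota(v+z)
 =\iota(u)+\iota(v)+\iota(z).\qedhere
\end{displaymath}
\end{proof}

\begin{lemma}\label{lem:generate}
Every element of $\SN$ can be obtained from $A_0$ by repeatedly forming
$1-x$, and forming $x/y$ for independent $x,y$.
\end{lemma}

\begin{proof}
Let $\SC\subset\SN$ be the set of elements so obtained. Let $x\in\SC$, and
choose $w\in\{s,t\}$ independent of $x$. Then $1/x=(w/x)/w\in\SC$. So $\SC$
contains the product of any two of its independent elements. If $y\in\SC$ is
dependent on $x$ and $xy$ is nonconstant, then $xw$ and $y/w$ are
independent elements of $\SC$, and again $xy\in\SC$.

Let $G$ be the group generated by $\SC$. We claim that $G\cap\SN=\SC$.
Suppose that $g=x_1\cdots x_j$ is nonconstant, with $x_i\in\SC$ and $j\ge2$.
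If every $g/x_i$ were constant, then $g^{j-1}$ would be constant. So some
$g/x_i$ is nonconstant, and $g\in\SC$ by induction on $j$.

It follows that $u-v=u(1-v/u)\in G$ whenever $u,v\in G$ have nonconstant
ratio. In particular $-1=(s-1)/(1-s)\in G$. For a constant $c\in G$ other
than $1$, we also get $1-c=(1-s)-(c-s)\in G$. Thus $G\cup\{0\}$ is a
subfield containing $A_0$, and so it is $F_0$.
\end{proof}

The ring $B=\ZZ[A_0^{\pm1}]$ is finitely presented, and $U_\SN$ is the
direct limit of the rings $U_A$ with $A$ finite. By Lemma \ref{lem:section},
the assignment $x\mapsto\sym x$ on $A_0$ defines a homomorphism $B\to U_A$
for every sufficiently large finite $A$. By Lemma \ref{lem:generate} we may
enlarge $A$ so that it is built from $A_0$ one element at a time by the two
operations. Each new element $x$ lies in the ring generated by the earlier
ones and their inverses, and by \eqref{eqn:rel-1} or \eqref{eqn:rel-2} its
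image is the unit $\sym x$. Hence the homomorphism extends by successive
localizations to $\ZZ[A^{\pm1}]\to U_A$, inverse to the natural map. This
proves Proposition \ref{prop:presentation}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:torelli}}\label{subsec:proof-torelli}

Choose a finitely generated ring $R\supset E$ with fraction field $\kk_0$,
and a flat model $\Spec B$ of $X$ over $R$ whose geometric fibers are all
integral of dimension $r$ \cite[\S9]{EGA}. Localizing $R$ and enlarging $E$,
we may assume that $R=\ZZ[E^{\pm1}]$. The fraction field $F_0$ of $B$ is
linearly disjoint from $\kk$ over $\kk_0$. So constants and independence in
$F_0$ are the same over $\kk_0$ as over $\kk$.

Let $s,t$ be two independent coordinate functions. For each coordinate $x_i$
choose $w_i\in\{s,t\}$ such that $x_iw_i$ is nonconstant, and put
\begin{displaymath}
 A_0=\{s,t\}\cup\{as:a\in E\}\cup\{x_1w_1,\dots,x_dw_d\}.
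\end{displaymath}
Then $B=\ZZ[A_0^{\pm1}]$. Take $A$ from Proposition \ref{prop:presentation},
and let $z_1,\dots,z_n$ be a list of the functions
\begin{displaymath}
 x,\ \ 1-x\quad(x\in A),\qquad\quad x-y\quad(x,y\in A\text{ independent}).
\end{displaymath}
The ring $\Bs=\ZZ[z_1^{\pm1},\dots,z_n^{\pm1}]$ is obtained from $B$ by
inverting one element. So $\Spec\Bs$ is open in $\Spec B$ and closed in the
$n$-dimensional torus over $R$. We define $\Xs$ to be its base change to
$\kk$. The $x_i$ and the elements of $E$ are monomials in $z_1,\dots,z_n$.
In particular the open immersion $\Xs\to X$ is monomial.

Let $\Lambda\subset\kk(X)^\times/\kk^\times$ be the group generated by the
classes $[z_i]$.

\begin{proposition}\label{prop:transport}
Let $L\supset\KK$ be a field, and let
$\varphi\colon\Lambda\to(L^\times/\KK^\times)\otimes\QQ$ be an injective
homomorphism that preserves dependence and independence. There are
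$q\in\QQ^\times$ and a ring homomorphism $\sigma$ from $\Bs$ to the perfect
closure of $L$ such that $\sigma(R)\subset\KK$ and
$\varphi[z_i]=q[\sigma(z_i)]$ for all $i$.
\end{proposition}

\begin{proof}
Let $\Omega$ be an algebraic closure of $L$. For independent $x,y\in A$, the
images under $\varphi$ of the classes of $x,1-x,y,1-y,x-y$ satisfy the
hypotheses of Proposition \ref{prop:five}. This gives a triple
$(q,\xi,\eta)$ for each such pair. By Lemma \ref{lem:unique}, the values of
$q$ for two pairs with a common member differ by a power of $p$. Every
element of $A$ is independent of $s$ or of $t$, so all the values of $q$
differ by powers of $p$. Applying powers of Frobenius to $\xi$ and $\eta$,
we make them all equal.

For $x\in A$ there is now an element $\sigma(x)\in\Omega$ with
\begin{equation}\label{eqn:sigma}
 \varphi[x]=q[\sigma(x)],\qquad\varphi[1-x]=q[1-\sigma(x)],
\end{equation}
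and it is unique by Lemma \ref{lem:unique}. Uniqueness shows that
$\sigma(x)$ is fixed by $\operatorname{Aut}(\Omega/L)$, and that
$\sigma(1-x)=1-\sigma(x)$ when $1-x\in A$. For independent $x,y\in A$ we
also have
\begin{equation}\label{eqn:difference}
 \varphi[x-y]=q[\sigma(x)-\sigma(y)].
\end{equation}
Hence $\sigma(x)/\sigma(y)$ satisfies both conditions \eqref{eqn:sigma} for
$x/y$, and it equals $\sigma(x/y)$ when $x/y\in A$. Thus $\sigma$ defines a
ring homomorphism on $U_A=\ZZ[A^{\pm1}]$. No $\sigma(z_i)$ vanishes, so
$\sigma$ extends to $\Bs$. The required equalities are \eqref{eqn:sigma} and
\eqref{eqn:difference}. Finally, for $a\in E$ we have
$q[\sigma(a)]=\varphi[as]-\varphi[s]=0$, so $\sigma(R)\subset\KK$.
\end{proof}

Now suppose that $\Sigma(Y)=\Sigma(\Xs)$, and let $y_1,\dots,y_n$ be the
coordinate functions on $Y$. By Proposition \ref{prop:fan}, every set of
monomials has the same transcendence degree on $Y$ as on $\Xs$. So
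$[z_i]\mapsto[y_i]$ defines a homomorphism $\varphi$ to which Proposition
\ref{prop:transport} applies, with $L=\KK(Y)$. Write $q=l/m$ with $m>0$.
Then
\begin{equation}\label{eqn:y-z}
 y_i^m=c_i\,\sigma(z_i)^l,\qquad c_i\in\KK^\times.
\end{equation}
The point $(\sigma(z_i))$ lies on $\Xs_\sigma$. This scheme is therefore
nonempty, and being open in a geometric fiber of $\Spec B$, it is a variety
of dimension $r$. The point has transcendence degree $r$ over $\KK$, so it
is generic. This gives the embedding of function fields.

By \eqref{eqn:y-z} we have $\Sigma(\Xs)=q\,\Sigma(\Xs_\sigma)$. In the
coordinates $s$ and $1-s$, both fans project onto the union of the rays
through $(1,0)$, $(0,1)$, and $(-1,-1)$. This set differs from its negative,
so $q>0$. Now \eqref{eqn:y-z} gives the isogeny, which proves (a).

Under the hypothesis of (b) the fans agree by Proposition
\ref{prop:fan}(c). So (a) and \eqref{eqn:isogeny-amoeba} give
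\begin{displaymath}
 \SA(\Xs)=\bu+q\,\SA(\Xs_\sigma),\qquad\bu=m^{-1}\Log(\bc).
\end{displaymath}
For a monomial $g$, let $\ell_g$ be the corresponding linear form on
$\RR^n$. Let $(g,g')$ be one of the pairs of monomials
\begin{displaymath}
 (x,\,1-x),\qquad(1-x,\,x),\qquad\bigl(y/x,\,(x-y)/x\bigr),
\end{displaymath}
so that $g+g'=1$ on the model. On both $\SA(\Xs)$ and $\SA(\Xs_\sigma)$,
\begin{equation}\label{eqn:tentacle}
 \ell_g\to-\infty\quad\text{implies}\quad\ell_{g'}\to0.
\end{equation}
Since $g$ is nonconstant on $\Xs_\sigma$, it takes all but finitely many
values there. So $\ell_g$ is unbounded below on $\SA(\Xs_\sigma)$, and
\eqref{eqn:tentacle} forces $\ell_{g'}(\bu)=0$. These forms span the dual of
$\RR^n$, whence $\bu=\mathbf0$. For $a\in E$, the form $\ell_{as}-\ell_s$
equals $\log|a|$ on $\SA(\Xs)$ and $\log|\sigma(a)|$ on $\SA(\Xs_\sigma)$.
Hence $|a|=|\sigma(a)|^q$. \qed

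\section{Generic projections and the proof of Theorem
\ref{thm:codim}}\label{sec:codim}

We obtain $V$ by a generic monomial projection. Given another realization
$Y$ of its weighted fan, we rebuild on $Y$ the coordinates that were
projected away. They appear first as divisors. We show that these divisors
are numerically trivial, and then that they have principal multiples. After
that, Proposition \ref{prop:transport} applies. In this section $\kk=\Qbar$
and $\KK$ has characteristic zero.

\subsection{Reminder on connectedness and divisors}

Let $Z$ be a normal projective variety of dimension $r\ge2$, with an ample
divisor $H$. We use three standard results.

(C1) In an irreducible projective variety of dimension at least two, the
complement of an affine open set is nonempty and connected
\cite[II, Cor.\ 6.2]{Ha}.

(C2) Suppose a closed subset of $Z$ is defined near a closed point $z$ by at
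most $r-2$ equations. Then any two of its components through $z$ are joined
by a chain of components in which consecutive members meet in positive
dimension. This is Grothendieck's connectedness theorem
\cite[XIII, Thm.\ 2.1]{SGA}, applied to the completed local ring, which is a
domain.

(C3) If a $\QQ$-Cartier divisor $D$ has $D\cdot H^{r-1}=0$ and
$D^2\cdot H^{r-2}\ge0$, then it is numerically trivial. A numerically
trivial divisor has a positive multiple in the abelian variety $\Pic^0(Z)$.
These are the theorems of Hodge and Matsusaka; see \cite{Kl}.

The next lemma uses the Albanese argument for disjoint divisors from
\cite{To} and \cite{BPS}. We include the proof of the form we need.

\begin{lemma}\label{lem:three}
Let $D_0,D_1,D_\infty$ be nonzero effective $\QQ$-Cartier divisors on $Z$
that are pairwise disjoint and numerically equivalent. Let
$\eta\in\Pic(Z)\otimes\QQ$ be the class of $D_0-D_\infty$. For a curve
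$\Gamma\subset Z$, let $\eta_\Gamma$ be the pullback of $\eta$ to the
normalization of $\Gamma$.

\textnormal{(a)} If $D_1\cdot\Gamma=0$, then $\eta_\Gamma=0$.

\textnormal{(b)} If $D_1\cdot\Gamma>0$ and $\eta_\Gamma=0$, then $\eta=0$.
\end{lemma}

\begin{proof}
We may assume that $\eta\ne0$. Consider the subgroup of $\Pic^0(Z)$ of
classes that are trivial on the normalization of $D_1$, and let $J$ be its
identity component. A positive multiple of $D_0-D_\infty$ lies in $J$, so
$J\ne0$. The Poincar\'e bundle gives a morphism $\theta\colon Z\to J^\vee$
for which $\theta^*$ is the inclusion of $J=\Pic^0(J^\vee)$ in $\Pic^0(Z)$.
So $\theta$ is nonconstant, and by the seesaw theorem it contracts each
component of $D_1$.

Let $G$ be the pullback of an ample divisor by $\theta$. Then
\begin{displaymath}
 G\cdot D_1\cdot H^{r-2}=0,\qquad
 D_1^2\cdot H^{r-2}=D_0\cdot D_1\cdot H^{r-2}=0,\qquad
 G^2\cdot H^{r-2}\ge0.
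\end{displaymath}
Choose $\lambda>0$ with $(G-\lambda D_1)\cdot H^{r-1}=0$. By (C3), $G$ is
numerically equivalent to $\lambda D_1$. Hence $\theta(Z)$ is a curve, and
$\theta$ contracts $\Gamma$ exactly when $D_1\cdot\Gamma=0$. The class
$\eta$ is pulled back from a nonzero class on the normalization of
$\theta(Z)$. So $\eta_\Gamma=0$ if $\Gamma$ is contracted. Otherwise
$\eta_\Gamma\ne0$, because pullback along a finite map of smooth curves is
injective on $\Pic\otimes\QQ$.
\end{proof}

\subsection{The projection}

Let $X$ have dimension $r\ge2$ over $\kk$, and put $F=\kk(X)$. We may assume
that $X$ lies in a torus, and we keep the notation of Section
\ref{subsec:proof-torelli}. Let $\Lambda'$ be the saturation of $\Lambda$ in
$F^\times/\kk^\times$. It is finitely generated, since it consists of
classes of units on the normalization of $\Xs$. Its rank $N$ is at least
$r+3$. Representatives $z_1',\dots,z_N'$ of a basis define a birational
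model $X'\subset\Gm^N$ of $X$. Put $\Sigma=\Sigma(X')$. Each class
$[g]\in\Lambda'$ defines a linear form $\ell_g$ on $\RR^N$.

Let $\SG\subset F$ be the finite set of all cross-ratios of four of the five
points $0,1,\infty,x,y$, where $x,y\in A$ are independent. It contains $A$
and is stable under $g\mapsto1-g$, and its classes generate $\Lambda$. By
the symmetry of the five points, for each $g\in\SG$ there is an $h\in\SG$,
independent of $g$, with $g/h\in\SG$. For $g\in\SG$ define functions on
$\Sigma$ by
\begin{displaymath}
 \psi_0^g=\max(\ell_g,0),\qquad\psi_1^g=\max(\ell_{1-g},0),\qquad
 \psi_\infty^g=\max(-\ell_g,0).
\end{displaymath}
The map $(\ell_g,\ell_{1-g})$ takes $\Sigma$ onto the three rays through
$(1,0)$, $(0,1)$, $(-1,-1)$. So none of the three functions vanishes
identically, at most one of them is nonzero at any point, and
\begin{equation}\label{eqn:psi}
 \psi_0^g-\psi_\infty^g=\ell_g,\qquad\psi_1^g-\psi_\infty^g=\ell_{1-g}.
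\end{equation}
Subdivide $\Sigma$ into a rational fan on whose cones all these functions
are linear.

Choose a surjection $\pi\colon\ZZ^N\to\ZZ^{r+2}$ that has maximal rank on
the linear span of any two cones. Then $\pi$ is injective on each cone.
For two cones, either $\pi$ is injective on their joint span, or their
images meet in dimension at most $2r-(r+2)$. Hence:
\begin{equation}\label{eqn:double}
 \begin{gathered}
 \text{the points of $\pi(\Sigma)$ with more than one preimage in
 $\Sigma$}\\
 \text{form a set of dimension at most $r-2$.}
 \end{gathered}
\end{equation}
Let $V\subset\Gm^{r+2}$ be the closure of $\pi(X')$, and let
$v_1,\dots,v_{r+2}\in F$ be its coordinate functions. Their classes form a
basis of a saturated subgroup of $F^\times/\kk^\times$.

\begin{lemma}\label{lem:birational}
The map $X'\to V$ is birational.
\end{lemma}

\begin{proof}
Since $\Sigma(V)=\pi(\Sigma)$ has dimension $r$, the extension $F/\kk(V)$ is
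finite. Let $\epsilon$ be an embedding of $F$ into its algebraic closure
over $\kk(V)$. The functions $z_i'$ and $\epsilon(z_i')$ parametrize an
$r$-dimensional variety in $\Gm^{2N}$. Its fan consists of pairs of points
of $\Sigma$ with the same image under $\pi$. By \eqref{eqn:double} and
Proposition \ref{prop:fan}(a), this fan lies in the diagonal. So
$\epsilon(g)/g$ is constant whenever $[g]\in\Lambda'$. For $x\in A$ we get
$\epsilon(x)=cx$ and $1-cx=c'(1-x)$, whence $c=1$. As $A$ generates $F$ over
$\kk$, the embedding $\epsilon$ is the identity.
\end{proof}

\subsection{Divisors on a realization}

Let $Y\subset\Gm^{r+2}$ be a variety over $\KK$ with the same weighted fan
as $V$, and let $\by=(y_1,\dots,y_{r+2})$ be its coordinate functions.
Choose a smooth projective toric variety $\mathbf P$ with fan $\Phi$ in
$\RR^{r+2}$ such that the image of each cone of $\Sigma$ is a union of cones
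of $\Phi$. The cones $\kappa\cap\pi^{-1}(\tau)$, where $\kappa$ is a cone of
$\Sigma$ and $\tau\in\Phi$ lies in $\pi(\kappa)$, form a simplicial fan
$\St$ with support $\Sigma$. We call such a cone a \textit{lift} of $\tau$.

Let $Z$ be the normalization of the closure of $Y$ in $\mathbf P$. For
$\tau\subset\pi(\Sigma)$ let $Z_\tau$ be the preimage of $\overline O_\tau$
in $Z$. A cone of small dimension may have several lifts, and we first show
that $Z$ selects among them.

\begin{lemma}\label{lem:branch}
There are locally constant maps $\kappa_\tau$ from $Z_\tau$ to the set of
lifts of $\tau$ such that $\kappa_\tau(z)$ is a face of $\kappa_{\tau'}(z)$
whenever $\tau\subset\tau'$ and $z\in Z_{\tau'}$.
\end{lemma}

\begin{proof}
Use descending induction on $j=\dim\tau$. For $j\ge r-1$ the lift is unique
by \eqref{eqn:double}. Let $j\le r-2$, and let $\partial$ be the union of
the $Z_{\tau'}$ with $\tau'\supsetneq\tau$. On $Z_{\tau'}$, take the face of
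$\kappa_{\tau'}$ lying over $\tau$. By induction these maps agree on
overlaps, and so they define a locally constant map on $\partial$. To extend
it, we show that each connected component of $Z_\tau$ meets $\partial$ in a
nonempty connected set.

The set $Z_\tau$ is locally defined by $j$ equations, so each of its
irreducible components $T$ has dimension at least two. Also
$Z_\tau\smallsetminus\partial$ is finite over $O_\tau$, hence affine. By
(C1), $T\cap\partial$ is nonempty and connected. If two components meet,
then by (C2) they are joined by a chain in which consecutive members share a
complete curve. Every such curve meets $\partial$, and the claim follows.
\end{proof}

For a point $z$ of the scheme $Z$ lying over $O_\tau$, put
$\kappa(z)=\kappa_\tau(z)$. If $z$ specializes to $z'$, then $\kappa(z)$ is
a face of $\kappa(z')$. Every $r$-dimensional cone of $\St$ is of the form
$\kappa(z)$, because it is the only lift of its image.

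Let $\psi$ be a function on $\Sigma$ that is given on each cone of $\St$ by
a rational linear form. For $z\in Z$ choose a rational linear form $\bm_z$
on $\RR^{r+2}$, depending only on $\kappa(z)$, such that
$\bm_z\circ\pi=\psi$ on $\kappa(z)$. If $z$ specializes to $z'$, then
$\bm_z-\bm_{z'}$ vanishes on $\pi(\kappa(z))$, so the corresponding
monomials are units at $z$. Hence there is a $\QQ$-Cartier divisor $D(\psi)$
on $Z$ with
\begin{equation}\label{eqn:D-psi}
 D(\psi)=\Div(\by^{\bm_z})\quad\text{near $z$, for every $z\in Z$}.
\end{equation}
It is linear in $\psi$. If $\psi\ge0$, then $D(\psi)$ is effective, and its
support consists of the $z$ for which $\psi$ does not vanish identically on
$\kappa(z)$. The toric divisors of $\mathbf P$ pull back to divisors of the
form $D(\psi)$. In particular, one of these is ample.

\begin{lemma}\label{lem:numerical}
If $\ell$ is a rational linear form on $\RR^N$, then $D(\ell)$ is
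numerically trivial.
\end{lemma}

\begin{proof}
Put $I_Y(\psi_1,\dots,\psi_r)=D(\psi_1)\cdots D(\psi_r)$. The closure of
$X'$ in the toric variety of $\St$ is complete \cite{Te}. The $\psi_i$
define toric divisors there, whose intersection number on this closure we
call $I_X(\psi_1,\dots,\psi_r)$. We claim that $I_Y=I_X$.

For a ray $\rho$ of $\St$, let $\delta_\rho$ be the function that is $1$ at
the lift of the primitive vector of $\pi(\rho)$ and vanishes on the other
rays. These functions form a basis. Both $I_X$ and $I_Y$ have the following
properties.
\begin{enumerate}
\item[(i)] They vanish if an argument is $\bm\circ\pi$ with $\bm$ linear.
\item[(ii)] They vanish on $(\delta_{\rho_1},\dots,\delta_{\rho_r})$ if the
$\rho_i$ lie in no common cone.
\item[(iii)] If $\rho_1,\dots,\rho_r$ span an $r$-dimensional cone $\kappa$,
their value on $(\delta_{\rho_1},\dots,\delta_{\rho_r})$ is the multiplicity
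of $\pi(\kappa)$.
\end{enumerate}
In (i) a multiple of the divisor is principal, and in (ii) the supports have
no common point. For (iii), the toric divisor of $\pi(\rho_i)$ pulls back to
the sum of the $\delta_\rho$ over the lifts $\rho$ of $\pi(\rho_i)$. Expand
the product of these sums. By (ii) only one term survives, since $\kappa$ is
the only lift of $\pi(\kappa)$. The projection formula and Lemma
\ref{lem:birational} now give (iii).

These properties determine the form. Indeed, suppose that
$\rho_1,\dots,\rho_r$ span a cone $\kappa$ and that $\rho_1$ is repeated.
Choose $\bm$ with $\bm\circ\pi=\delta_{\rho_1}$ on $\kappa$. By (i) we may
replace one copy of $\delta_{\rho_1}$ by $\delta_{\rho_1}-\bm\circ\pi$, which
is a combination of the $\delta_\rho$ with $\rho\not\subset\kappa$. This
increases the number of distinct rays, and proves the claim.

Since $I_X$ vanishes when an argument is $\ell$, so does $I_Y$. Taking an
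ample $H=D(\psi)$, we get
$D(\ell)\cdot H^{r-1}=D(\ell)^2\cdot H^{r-2}=0$, and (C3) applies.
\end{proof}

\begin{lemma}\label{lem:principal}
For every rational linear form $\ell$ on $\RR^N$, a positive multiple of
$D(\ell)$ is principal.
\end{lemma}

\begin{proof}
For $g\in\SG$ put $D_i^g=D(\psi_i^g)$, where $i=0,1,\infty$. These divisors
are nonzero, effective, and pairwise disjoint. They are numerically
equivalent by \eqref{eqn:psi} and Lemma \ref{lem:numerical}. So Lemma
\ref{lem:three} applies to the class $\eta^g$ of $D(\ell_g)$. It suffices to
show that $\eta^g=0$.

Take $h\in\SG$ independent of $g$ with $g/h\in\SG$. The map
$(\ell_g,\ell_h)\colon\Sigma\to\RR^2$ is onto. So there is an
$r$-dimensional cone $\kappa$ of $\St$ whose image contains points $(t,-1)$
with $t>0$ arbitrarily small, and hence contains $(0,-1)$. As $\psi_0^g$ is
linear on $\kappa$, we have $\ell_g\ge0$ there. Therefore $\kappa$ has a ray
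$\rho$ on which $\ell_g=0$ and $\ell_h<0$.

Choose a closed point $z$ with $\kappa(z)=\kappa$, and a component $T$ of
$Z_{\pi(\rho)}$ through $z$. It has dimension $r-1$, and the cone attached
to its generic point is $\rho$. Thus $T$ lies in the supports of
$D_\infty^h$ and $D_0^{g/h}$. It meets the support of $D_0^g$ at $z$, but is
not contained in it. Choose a curve $\Gamma\subset T$ through $z$ that is
not contained in the support of $D_0^g$. Then
\begin{displaymath}
 D_1^g\cdot\Gamma=D_0^g\cdot\Gamma>0,\qquad
 D_1^h\cdot\Gamma=D_1^{g/h}\cdot\Gamma=0,
\end{displaymath}
the last two by disjointness. Lemma \ref{lem:three}(a) gives
$\eta^g_\Gamma=\eta^h_\Gamma+\eta^{g/h}_\Gamma=0$. By Lemma
\ref{lem:three}(b), $\eta^g=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:codim}}

Translates of conjugates of $V$ have the same weighted fan as $V$.
Conversely, let $Y$ be as above and put $L=\KK(Y)$. By Lemma
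\ref{lem:principal} there are $e\ge1$ and $f_1,\dots,f_N\in L^\times$ with
$\Div(f_i)=eD(\ell_{z_i'})$. Define a homomorphism
\begin{displaymath}
 \varphi\colon\Lambda'\to(L^\times/\KK^\times)\otimes\QQ,\qquad
 \varphi[z_i']=e^{-1}[f_i].
\end{displaymath}
Since $D(\ell_{v_j})=\Div(y_j)$, we have $\varphi[v_j]=[y_j]$.

Let $Y'\subset\Gm^N$ be the variety parametrized by the $f_i$. We claim that
$\Sigma(Y')=\Sigma$. Let $w$ be a real valuation of $L$, trivial on $\KK$,
with center $z\in Z$. The point $w(\by)$ lies in $\pi(\kappa(z))$; let $\bu$
be its lift to $\kappa(z)$. By \eqref{eqn:D-psi} we have
$(w(f_1),\dots,w(f_N))=e\bu$. Every real valuation of $\KK(Y')$ extends to
one of $L$, so $\Sigma(Y')\subset\Sigma$. Since $w(\by)$ ranges over all of
$\pi(\Sigma)$, it follows from \eqref{eqn:double} that $\Sigma(Y')$ is dense
in $\Sigma$. It is also closed, which proves the claim.

Hence $\varphi$ is injective and preserves transcendence degrees. As in
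Section \ref{subsec:proof-torelli}, Proposition \ref{prop:transport} gives
$q>0$ and a homomorphism $\sigma\colon\Bs\to L$ whose image has
transcendence degree $r$ over $\KK$. The domain $\Bs\otimes\QQ$ has
dimension $r$, so $\sigma$ is injective. Extending $\sigma|_{\kk_0}$ to
$\kk$, we obtain an embedding $\sigma\colon F\to L$. Since $\Lambda$ has
finite index in $\Lambda'$, we have $\varphi[g]=q[\sigma(g)]$ on all of
$\Lambda'$. Writing $q=l/m$ in lowest terms, we get
\begin{equation}\label{eqn:y-v}
 y_j^m=c_j\,\sigma(v_j)^l,\qquad c_j\in\KK^\times,\quad 1\le j\le r+2.
\end{equation}

The functions $\sigma(v_j)$ define a dominant rational map
$Y\dashrightarrow V_\sigma$ to a conjugate of $V$. By \eqref{eqn:y-v}, $L$
is generated over $\KK(V_\sigma)$ by $m$th roots of the $\sigma(v_j)$. The
$[v_j]$ are a basis of a saturated subgroup of $F^\times/\kk^\times$, so by
Kummer theory the covering of $V$ defined by their $m$th roots is
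irreducible of degree $m^{r+2}$. It remains irreducible over $\KK$. Thus
$Y\dashrightarrow V_\sigma$ has degree $m^{r+2}$.

By \eqref{eqn:y-v}, the pushforward of the cycle $Y$ along the $m$th power
map is $m^{r+2}$ times a translate of the pushforward of $V_\sigma$ along
the $l$th power map. Since $Y$ and $V_\sigma$ have the same multiplicities,
$m^r=m^{r+2}l^r$. So $l=m=1$, and $Y=\bc\cdot V_\sigma$. \qed

\section{Consequences in arithmetic and dynamics}\label{sec:consequences}

We end by applying Theorem \ref{thm:torelli} to two invariants studied in
\cite{EKL}.

\subsection{Adelic amoebas}

For a variety $X\subset\Gm^d$ over $\Qbar$, let $\SAA(X)$ be the union of
its amoebas under all embeddings of $\Qbar$ into $\CC$ and into the fields
$\Qbar_p$, with their standard norms. This is the adelic amoeba, in the
sense of \cite{EKL}, of the union of the conjugates of $X$, regarded as a
scheme over $\QQ$. Kronecker's theorem says that a point has adelic amoeba
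$\{\mathbf0\}$ exactly when it is a torsion point. Here is a counterpart in
higher dimension. It uses only the union, without any record of which place
contributes which part.

\begin{theorem}\label{thm:adelic}
Let $X$ have dimension at least two over $\Qbar$, and let $\Xs\subset\Gm^n$
be as in Section \ref{subsec:proof-torelli}. A variety $Y\subset\Gm^n$ over
$\Qbar$ has $\SAA(Y)=\SAA(\Xs)$ if and only if $Y$ is the translate of a
conjugate of $\Xs$ by a torsion point.
\end{theorem}

\begin{proof}
Sufficiency is clear. Only finitely many distinct amoebas occur in each
union \cite[Thm.\ B]{BG}. So $\SAA(Y)=\SAA(\Xs)$ implies
$\Sigma(Y)=\Sigma(\Xs)$, and $Y^{[m]}=\bc\cdot(\Xs_\sigma)^{[l]}$ for some
conjugate $\Xs_\sigma$. The implication \eqref{eqn:tentacle} holds on all of
$\SAA(\Xs)$. The argument following it therefore shows that
$\Log(\bc)=\mathbf0$ at every place, and $\bc$ is a torsion point.

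Now $\SAA(\Xs)=q\,\SAA(\Xs)$. Project to the coordinates $s$ and $1-s$. The
closure of the image is the complex amoeba of the line $x+y=1$, since this
contains the non-archimedean ones. It meets the diagonal in a ray that
starts at $(-\log2,-\log2)$. Hence $q=1$.
\end{proof}

\subsection{Nonexpansive sets}

Let $D$ be a domain of positive characteristic that is generated as a ring
by units $x_1,\dots,x_d$ and their inverses. Multiplication by these units
defines a $\ZZ^d$-action $\alpha_D$ on the compact dual group of $D$. Its
nonexpansive set $\mathsf N(\alpha_D)$ is the radial projection of
$-\Sigma(X)$ to the unit sphere, where $X$ is any geometric component of
$\Spec D$. This follows from \cite[Prop.\ 4.9]{ELMW} and
\cite[Thm.\ 8.1]{BG}; see \cite[Sec.\ 4]{EKL}.

\begin{corollary}\label{cor:dynamics}
Suppose that $D$ has characteristic $p$ and Krull dimension at least two.
Its fraction field contains a ring
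$D^\sharp=\FF_p[z_1^{\pm1},\dots,z_n^{\pm1}]\supset D$ with the following
property. Let $D'$ be a domain of positive characteristic, generated by
$y_1^{\pm1},\dots,y_n^{\pm1}$, with
$\mathsf N(\alpha_{D'})=\mathsf N(\alpha_{D^\sharp})$. Then $D'$ has
characteristic $p$, and for some $l,m\ge1$ the assignment
$y_i^m\mapsto z_i^l$ defines an isomorphism
\begin{displaymath}
 \FF_p[y_1^{\pm m},\dots,y_n^{\pm m}]\longrightarrow
 \FF_p[z_1^{\pm l},\dots,z_n^{\pm l}].
\end{displaymath}
\end{corollary}

\begin{proof}
Take for $\kk_0$ the field of constants of the fraction field of $D$, and
put $D^\sharp=\Bs$. Apply Section \ref{subsec:proof-torelli} to a component
$Y$ of $\Spec D'$ over the algebraic closure $\KK$ of its prime field. The
existence of $\sigma$ shows that $\KK$ has characteristic $p$. The map
$\sigma$ is injective on $\Bs$, because it preserves transcendence degree.
The constants in \eqref{eqn:y-z} are roots of unity, and they disappear when
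the equations are raised to a suitable power.
\end{proof}

Thus the nonexpansive set of $\alpha_{D^\sharp}$ determines the prime $p$,
and among such actions it determines $\alpha_{D^\sharp}$ up to passage to
subgroups of finite index and finite extensions of the dual ring.

\end{document}
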